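\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Cyc}{\mathfrak{C}}
\newcommand{\Dih}{\mathfrak{D}}
\newcommand{\Kl}{\mathfrak{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathrm{k}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{propos}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Nets of quadrics and $G$-del Pezzo threefolds of degree 2]{Nets of quadrics and birational rigidity of $G$-del Pezzo threefolds of degree 2}
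\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Avilov gave a list of the nodal rational non-$\QQ$-factorial quartic double solids that can be $G$-birationally rigid. We show that the list is incomplete: for instance, it omits a superrigid threefold with $14$ nodes. We give a short proof of a corrected list, with explicit equations and no computer calculations.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\kk$ is algebraically closed of characteristic zero. Let a finite group $G$ act faithfully on a Fano threefold $X$ with terminal Gorenstein singularities. If $\Cl(X)^G$ has rank one, $X$ is called a \emph{$G$-Fano variety}.

\begin{definition}
A $G$-Fano variety $X$ is \emph{$G$-birationally rigid} if every $G$-Mori fibration that is $G$-birational to $X$ is isomorphic to $X$. It is \emph{$G$-birationally superrigid} if, in addition, all these birational maps are isomorphisms.
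\end{definition}

Rational rigid varieties give non-conjugate finite subgroups of the Cremona group. The present state of their classification among del Pezzo threefolds is summarized in~\cite[\S1]{CKM}. A del Pezzo threefold of degree $2$ is a double solid $y^2=f(x_0,x_1,x_2,x_3)$ with $f$ a quartic form. It is \emph{nodal} if all its singularities are ordinary double points. Yu.~Prokhorov~\cite{Pro} divided the non-$\QQ$-factorial ones into eleven types. Rigidity was studied for $15$ nodes by A.~Avilov~\cite{Avi1} and for $16$ nodes by I.~Cheltsov~\cite{Che}. Avilov then examined the other nine types one by one. His main theorem~\cite[Theorem 1.3]{Avi2} says that a rational rigid threefold of this kind has $8$, $10$, $12$, $15$ or $16$ nodes and belongs to one of several explicit families. (All references to~\cite{Avi2} are to the arXiv version.)

Our aim is a simpler proof of this classification. The statement in~\cite{Avi2} is false as it stands, so we prove it in a corrected form. For $\{i,j,k\}=\{1,2,3\}$ put
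$$
\varrho=x_1^2+x_2^2+x_3^2,\qquad A_i=x_i^2-x_0^2,\qquad B_i=x_0^2+x_i^2-x_j^2-x_k^2 .
$$
Let $P_t$ be the product of the four forms $tx_0\pm x_1\pm x_2\pm x_3$ with an even number of minus signs. Write $u=(x_0,x_1)$, $v=(x_2,x_3)$, $\delta=x_0x_3-x_1x_2$, and
$$
\Phi(s,t)=s^4+2\sqrt{-3}\,s^2t^2+t^4,\qquad \Psi(s,t)=s^4-2\sqrt{-3}\,s^2t^2+t^4 .
$$
We need four families of quartic forms:
\begin{gather}
a(A_1^2+A_2^2+A_3^2)+2b(A_1A_2+A_1A_3+A_2A_3),\tag{A}\label{A}\\
aB_1^2+bB_2^2+cB_3^2,\tag{B}\label{B}\\
a(x_0x_1+x_2x_3)^2+(x_0^2+x_1^2+bx_2^2-bx_3^2)^2+(x_2^2+x_3^2+bx_0^2-bx_1^2)^2,\tag{C}\label{C}\\
a\bigl(\Phi(u)-\Psi(v)\bigr)+b\bigl(v\cdot\nabla\Psi(u)-u\cdot\nabla\Phi(v)\bigr)+c\,\delta^2.\tag{D}\label{D}
\end{gather}
The quartic $\Phi(u)=\Psi(v)$ is smooth, so the singular members of~\eqref{D} form a curve in the plane of parameters $(a:b:c)$.

\begin{theorem}\label{main}
Let $X$ be a nodal rational del Pezzo threefold of degree $2$ that is not $\QQ$-factorial. If $X$ is a $G$-birationally rigid $G$-Fano variety for a finite group $G\subset\Aut(X)$, then in suitable coordinates one of the following holds.
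\begin{enumerate}
\item There are $16$ nodes. Such threefolds form a $3$-dimensional family, and each is $\Aut(X)$-birationally superrigid.
\item There are $15$ nodes, and $X$ is the threefold of Theorem~\ref{known}(2).
\item There are $14$ nodes, and $f$ is~\eqref{A} with $a=1$, $b=-1$.
\item There are $12$ nodes, and $f$ lies in the $2$-dimensional family $(ax_0^2+\varrho)^2+bP_1$ or in one of four $1$-dimensional families:
\begin{itemize}
\item $(x_0^2+\varrho)^2+bP_0$;
\item \eqref{B} with $a+b+c=0$;
\item \eqref{C} with $a=-4$;
\item the singular members of~\eqref{D}.
\end{itemize}
\item There are $10$ nodes, and $f$ lies in the $1$-dimensional family
$$\varrho^2-12x_0x_1x_2x_3+3x_0^4+a(x_0^2\varrho-2x_0x_1x_2x_3-x_0^4).$$
\item There are $8$ nodes, and $f$ lies in one of the $2$-dimensional families~\eqref{B}, \eqref{C}, or in the $1$-dimensional family~\eqref{A}, or is a singular member of~\eqref{D}.
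\end{enumerate}
\end{theorem}

\begin{remark}
Items (1), (2) and (5) are as in~\cite{Avi2}. The first four families in (4) correspond to Propositions 7.12, 7.8, 9.12 and 9.14 there, and the $8$-nodal members of~\eqref{C} to Propositions 12.7 and 12.8. Propositions 8.8 and 9.15 there need no separate entries.

The new entries are item (3), the $8$-nodal members of~\eqref{A} and~\eqref{B}, and the family~\eqref{D}. In Section~\ref{examples} we prove that the first three consist of superrigid threefolds, so they cannot be omitted. We do not decide whether~\eqref{D} contains rigid threefolds outside the other families. As in~\cite{Avi2}, the theorem is a necessary condition for rigidity.
\end{remark}

We divide the proof according to the action on $\PP^3$, which lets us treat most types together. If there is a fixed point, the quartic has tetrahedral symmetry. If there is none, the main case is that of an invariant net of quadrics, and the equation is read off from the subgroup acting trivially on the net. From~\cite{Avi2} we take the use of Prokhorov's table, of tropes and of nets. In particular, Lemmas~\ref{obstruction} and~\ref{base} are versions of lemmas from there, and we include their proofs. Like~\cite{Avi2}, we quote the earlier results on $15$ and $16$ nodes.

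\section{Tropes and nets of nodal quartic double solids}

Until Section~\ref{examples}, $X$ and $G$ are as in Theorem~\ref{main}. Our notation is as follows:
\begin{itemize}
\item $\pi\colon X\to\PP^3$ is the double cover, $\theta$ is its involution, $Q=\{f=0\}$ is the branch surface, and $H=\pi^*\mathcal O(1)$;
\item $\Gamma\subset\PGL_4$ is the group of \emph{all} projective automorphisms of $Q$, which is finite because $Q$ is not uniruled;
\item $\Cyc_n$, $\Dih_{2n}$, $\Alt_n$, $\Sym_n$ are the cyclic, dihedral, alternating and symmetric groups, and $\Kl\subset\Sym_4$ is the normal subgroup of order $4$.
\end{itemize}
We identify the nodes of $X$ and $Q$, and consider $f$ up to a scalar. A subgroup of $\Gamma$ acts on $\kk^4$ through its preimage in $\SL_4$, and is called irreducible if this representation is.

A \emph{trope} is a plane in $\PP^3$ on which $f$ is a square. Its preimage is a pair of planes in $X$. Restriction to a general surface $S\in|H|$, a del Pezzo surface of degree $2$, gives a pairing $(\ ,\ )$ on $\Cl(X)$. We have $D+\theta D\sim(D,H)H$. A \emph{root} is a class $\alpha\in\Cl(X)$ with $(\alpha,H)=0$ and $(\alpha,\alpha)=-2$. Since $\theta\alpha=-\alpha$, the group $\Gamma$ acts on the pairs $\pm\alpha$.

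\begin{theorem}[{\cite[Theorem 1.7]{Pro}}]\label{table}
A nodal non-$\QQ$-factorial quartic double solid has one of the following types.
\begin{center}\small
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
type & roots & tropes & nodes & type & roots & tropes & nodes\\
\hline
$16^\circ$ & $\mathrm A_1$ & $0$ & $\le11$ & $22^\circ$ & $3\mathrm A_1$ & $4$ & $\le13$\\
$17^\circ$ & $-$ & $0$ & $11$ & $23^\circ$ & $\mathrm A_2$ & $3$ & $13$\\
$18^\circ$ & $-$ & $1$ & $\le11$ & $24^\circ$ & $\mathrm A_1\times\mathrm A_3$ & $6$ & $14$\\
$19^\circ$ & $\mathrm A_2$ & $0$ & $12$ & $25^\circ$ & $\mathrm A_5$ & $10$ & $15$\\
$20^\circ$ & $\mathrm A_1$ & $1$ & $12$ & $26^\circ$ & $\mathrm D_6$ & $16$ & $16$\\
$21^\circ$ & $\mathrm A_1$ & $2$ & $\le12$ & & & &\\
\hline
\end{tabular}
\end{center}
In type $17^\circ$ some small resolution is a $\PP^1$-bundle over $\PP^2$.
\end{theorem}

\begin{lemma}\label{obstruction}
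No line in $\PP^3$ and no node is invariant under $G$. Hence the same holds for $\Gamma$.
\end{lemma}
\begin{proof}
Projection from the line or the node would give an equivariant rational map from $X$ to $\PP^1$ or $\PP^2$. Its general fibre is a member of $|H|$, which has ample anticanonical class, or a double cover of a line with at most two branch points. So the fibre is uniruled. An equivariant resolution and the relative minimal model program then give a $G$-Mori fibration with a base of positive dimension.
\end{proof}

This excludes type $21^\circ$, where the two tropes meet in an invariant line.

\begin{definition}
A \emph{net} is a space $N=\langle q_1,q_2,q_3\rangle$ of quadratic forms such that $f=q_2^2-q_1q_3$.
\end{definition}

\begin{lemma}\label{base}
The quadrics $q_1,q_2,q_3$ of a net meet transversally in eight nodes. A trope contains exactly six nodes. If there are no tropes, then every node is a base point of the net or the vertex of one of its quadrics of rank $3$.
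\end{lemma}
\begin{proof}
If $f=q^2-gh$, a common zero of $q,g,h$ is a singular point of $Q$ with quadratic part $(dq)^2-dg\,dh$. This has rank $3$, so the three differentials are independent. Taking $g,h$ of degrees $2,2$ or $1,3$ gives the first two claims.

At a node $p$ that is not a base point we may assume that $q_1(p)=q_2(p)=0\ne q_3(p)$. Then $0=df=-q_3\,dq_1$ at $p$, so $q_1$ is singular there. A plane contained in $\{q_1=0\}$ would be a trope, so $q_1$ has rank $3$.
\end{proof}

Thus the $q_i$ are algebraically independent, and $f$ is a nondegenerate element of $S^2N$. It determines the smooth conic $C_N=\{s^2q_1+2stq_2+t^2q_3\}$ in $\PP(N)$. If $g\in\GL_4$ preserves $N$, comparison of discriminants gives
\begin{equation}\label{disc}
g^*f=\varepsilon f\quad\Longrightarrow\quad\varepsilon^3=\det(g^*|_N)^2.
\end{equation}

\begin{lemma}\label{roots}
For each root $\alpha$ the system $|H+\alpha|$ is a pencil, and the images of its members in $\PP^3$ form the conic $C_N$ of a net $N=N_{\pm\alpha}$. In particular, in types $16^\circ$, $20^\circ$ and $24^\circ$ there is a $\Gamma$-invariant net.
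\end{lemma}
\begin{proof}
On $S$ the classes $H\pm\alpha$ define conic bundles. So $H^1(S,\pm\alpha+mH)=0$ for $m\ge0$, and then for all $m$ by Serre duality. Hence each map
$$H^1(X,\alpha+(m-1)H)\longrightarrow H^1(X,\alpha+mH)$$
is onto. These groups vanish for $m\ll0$ because $\mathcal O_X(\alpha)$ is reflexive, so $H^1(X,\alpha)=0$. Also $H^0(X,\alpha)=0$. Therefore $|H+\alpha|$ restricts isomorphically to the pencil of conics on $S$.

Take two members $F_1,F_3$ and a function $\varphi$ with divisor $F_3-F_1$. The divisor $F_i+\theta F_i$ is cut out by a quadratic form $q_i$. Then $q_1\varphi$ is a section of $2H$, say $q_2+cy$, and $c\ne0$ because $\theta F_1\not\sim F_1$. The product $(q_2+cy)(q_2-cy)$ has the same divisor as $q_1q_3$. After rescaling, $c=1$ and $f=q_2^2-q_1q_3$. The member $s+t\varphi=0$ maps to the quadric $s^2q_1+2stq_2+t^2q_3=0$.
\end{proof}

\begin{lemma}\label{four}
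In type $22^\circ$ we have $f=q^2-l_0l_1l_2l_3$, where the $l_i$ define the tropes and the quadric $\{q=0\}$ is $\Gamma$-invariant. No point of this quadric lies on three tropes, and there are exactly $12$ nodes.
\end{lemma}
\begin{proof}
Let $\Pi,\Pi'\subset X$ be planes over two different tropes. They cut $(-1)$-curves on $S$, and $(\Pi,\Pi')+(\Pi,\theta\Pi')=1$. So we may assume that $(\Pi,\Pi')=1$, and then $\Pi+\Pi'-H$ is a root. There are six pairs of tropes and three pairs of roots. Hence two pairs of tropes lie on the same conic $C_N$, and we take them as $q_1$ and $q_3$. They have no common plane by Lemma~\ref{base}, which gives the equation.

On $Q$ the divisor of $l_0l_1l_2l_3$ is twice that of $q$, so the quadric is invariant. Apply Lemma~\ref{base} to the three splittings of the $l_i$ into pairs. It shows that $q$ has no zero on three tropes and cuts two nodes on each line $l_i=l_j=0$. A thirteenth node would be invariant.
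\end{proof}

\section{Cases $26^\circ$, $25^\circ$ and $17^\circ$}

The first two of these types give items (1) and (2) of Theorem~\ref{main}.

\begin{theorem}[{\cite[Theorem 17]{Che}, \cite[Theorem 1.2]{Avi1}}]\label{known}
\leavevmode
\begin{enumerate}
\item A quartic double solid $X$ with $16$ nodes, that is, one branched in the Kummer surface of a curve of genus $2$, is $\Aut(X)$-birationally superrigid.
\item A $G$-birationally rigid quartic double solid with $15$ nodes is branched in the surface $\sum z_i=4\sum z_i^4-(\sum z_i^2)^2=0$ in $\PP^4$. The group $G$ is $\Sym_5\times\Cyc_2$, $\Alt_5\times\Cyc_2$, or $\Sym_5$ acting on $y$ by the sign, and $X$ is $G$-birationally superrigid.
\end{enumerate}
\end{theorem}

\begin{propos}
Type $17^\circ$ does not occur.
\end{propos}
\begin{proof}
Let $D$ be the pullback of a line to the small resolution $\widehat X\to\PP^2$. The fibres have $H$-degree $1$. So $\Cl(X)=\ZZ H\oplus\ZZ D$, the map $S\to\PP^2$ is birational, and $D^3=0$, $D^2H=1$, $DH^2=3$. Let $m_i>0$ be the degree of $D$ on the curve over the $i$-th node. It is the index of the image of $\Cl(X)$ in the class group $\ZZ$ of the completed local ring, so automorphisms preserve it.

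Pull $D$ back to the blow-up of the eleven nodes of $X$, where $\theta$ is regular. On the exceptional quadric $E_i$ the classes $D$, $\theta D$, $E_i$ have bidegrees $(m_i,0)$, $(0,m_i)$, $(-1,-1)$. Hence $3H-D\sim\theta D+\sum m_iE_i$. Taking cubes,
$$54-81+9=\sum(-3m_i^3+2m_i^3),\qquad\text{that is,}\qquad \sum_{i=1}^{11}m_i^3=18 .$$
So exactly one $m_i$ equals $2$, and its node is invariant.
\end{proof}

The types that remain are $16^\circ$, $18^\circ$, $19^\circ$, $20^\circ$, $22^\circ$, $23^\circ$ and $24^\circ$.

\section{Case of a fixed point}

Suppose that $\Gamma$ is reducible. As it has no invariant line, we may assume that it fixes $o=(1:0:0:0)$ and acts on the chart $x_0=1$ as an irreducible subgroup of $\GL_3$.

\begin{lemma}
In suitable coordinates $x_1,x_2,x_3$,
\begin{equation}\label{tetra}
f=x_0^4+ax_0^2\varrho+bx_0x_1x_2x_3+c\sum_{i\ge1}x_i^4+d\sum_{1\le i<j}x_i^2x_j^2 .
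\end{equation}
\end{lemma}
\begin{proof}
Write $f=\sum x_0^{4-i}f_i(x_1,x_2,x_3)$. Irreducibility gives $f_1=0$. Since $o$ is not a node, $f_0\ne0$, so all the $f_i$ are invariant. Since $f_4\ne0$, scalars in $\Gamma$ have order dividing $4$.

A finite irreducible subgroup of $\GL_3$ contains an irreducible monomial subgroup. Indeed, if it is not itself monomial, its image in $\PGL_3$ is $\Alt_5$, $\Alt_6$, $\operatorname{PSL}_2(\mathbb F_7)$ or a Hessian group of order $36$, $72$ or $216$ (see~\cite{Bli}). Each of these contains an irreducible monomial $\Alt_4$ or $\Cyc_3^2$.

Thus $\Gamma$ contains a non-scalar diagonal matrix and an element $\sigma$ permuting the axes cyclically. Replacing $\sigma$ by $\sigma^4$ and rescaling, we make $\sigma$ a permutation matrix. Let $T$ be the group of diagonal matrices of determinant $1$ in $\Gamma$. It is nontrivial, as it contains the commutator of these two elements. If $|T|$ is even, then $T$ contains all even sign changes, and invariance under these and $\sigma$ gives~\eqref{tetra}.

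Suppose that $|T|$ is odd. An element $(t_1,t_2,t_3)\in T$ multiplies $x_1^4$, $x_2^2x_3^2$, $x_1^2x_2x_3$ by $t_1^4$, $t_1^{-2}$, $t_1$. As $\sigma$ normalizes $T\ne1$, no monomial of these shapes occurs in $f_4$. So up to renumbering $f_4$ contains $x_1^3x_2$, $x_2^3x_3$ and $x_3^3x_1$. Then $T$ is generated by $\diag(\zeta,\zeta^4,\zeta^2)$ with $\zeta$ of order $7$. Its fixed points are the four coordinate points, and none of them is a node. But $T$ preserves a trope or a net, because $X$ has between one and six tropes, or else one or three pairs of roots. So $T$ acts freely on six or eight nodes, which is absurd.
\end{proof}

Hence $\Gamma$ contains the group $\Sym_4$ generated by the permutations and the even sign changes of $x_1,x_2,x_3$. We first describe one of the families with this symmetry.

\begin{lemma}\label{singA}
Let $(a-b)(a+2b)\ne0$, so that~\eqref{A} is nondegenerate as a form in the $A_i$. The singular points of this quartic are the eight nodes $(1:\pm1:\pm1:\pm1)$, together with
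\begin{itemize}
\item the three coordinate points of the plane $x_0=0$, if $a=0$;
\item the six points of the $\Sym_4$-orbit of $(0:1:1:0)$, if $b=-a$. These are nodes.
\end{itemize}
\end{lemma}
\begin{proof}
Write the quartic as $F(x_0^2,\dots,x_3^2)$ with $F$ a quadratic form. Let $I$ index the nonzero coordinates of a point. The point is singular exactly when $(x_i^2)_{i\in I}$ lies in the kernel of the principal submatrix $F_I$. The kernel of $F$ is spanned by $(1,1,1,1)$. This gives the eight nodes and shows that the principal minors of order $3$ are nonzero. The smaller ones are $3(a+2b)$, $a$, $2(a-b)(a+2b)$ and $a^2-b^2$. Finally, for $a=-b=1$ the quadratic part at $(x_0:1:1+e:x_3)$ is $4(x_0^2+e^2-x_3^2)$.
\end{proof}

\begin{propos}\label{fixed}
If $\Gamma$ is reducible, then $X$ is listed in Theorem~\ref{main}.
\end{propos}
\begin{proof}
\emph{Types $16^\circ$, $20^\circ$, $24^\circ$.} Let $N$ be an invariant net. Since $o\notin Q$, evaluation at $o$ is a nonzero invariant functional on $N$, so $N$ has a trivial summand. As an $\Sym_4$-module the space of quadratic forms is the sum of the trivial part $\langle x_0^2,\varrho\rangle$, the irreducible module $\langle x_1^2-x_2^2,\,x_2^2-x_3^2\rangle$, and two irreducible modules of dimension $3$. Therefore
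$$N=\langle x_1^2-x_2^2,\ x_2^2-x_3^2,\ \lambda x_0^2+\mu\varrho\rangle,$$
and $\lambda\mu\ne0$ by Lemma~\ref{base}. After rescaling $x_0$ we get $N=\langle A_1,A_2,A_3\rangle$, and $f$ has the form~\eqref{A} by symmetry. By Lemma~\ref{singA} we are in item (3) or (6), unless $a=0$.

For $a=0$ we construct another $G$-Fano model (compare the link at three nodes in~\cite[\S3]{Avi1}). The group $G$ permutes the three nodes in $x_0=0$, transitively by Lemma~\ref{obstruction}. So its action on the chart $x_0=1$ is monomial and extends to $(\PP^1)^3$. Let $X'$ be the normalization of $(\PP^1)^3$ in the function field of $X$. It is a double cover branched in the surface $\sum_{i<j}(x_i^2-1)(x_j^2-1)=0$ of degree $(2,2,2)$. This surface meets $x_1=\infty$ in the curve $x_2^2+x_3^2=2$, which is singular only at $(\infty,\infty)$. So its only singular point at infinity is $(\infty,\infty,\infty)$, where the quadratic part is $\sum x_i^{-2}$. Thus $X'$ is a nodal Fano threefold with $-K_{X'}^3=12\ne-K_X^3$.

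The open set $U=\{x_0\ne0\}\subset X$ has $\Cl(U)^G\otimes\QQ=0$. Its complement in $X'$ is one $G$-orbit of three prime divisors. Hence $\Cl(X')^G$ has rank one, which contradicts rigidity.

\emph{Type $18^\circ$.} The trope is $x_0=0$, so $f_4$ is the square of a semi-invariant form, that is, a multiple of $\varrho^2$. A nodal quartic double solid with at most six nodes is irrational~\cite[Theorem 1.2]{CPS}. So between one and five nodes lie off the trope. The only $\Sym_4$-orbits of length at most $5$ in $\kk^3\setminus\{0\}$ are those of the points $(t,t,t)$, and they have length $4$. Thus there are $10$ nodes, and we may assume that $(1:1:1:1)$ is one of them. The combinations of $\varrho^2$, $x_0^2\varrho$, $x_0x_1x_2x_3$, $x_0^4$ that are singular there form the pencil in item (5).

\emph{Types $22^\circ$, $23^\circ$.} A subgroup of index at most $4$ in $\Sym_4$ contains $\Kl$ or is conjugate to $\Sym_3$. So the orbits of at most four planes are given by $x_0=0$, by $x_1x_2x_3=0$ and by $P_t=0$. If $x_3=0$ is a trope, then $f$ restricts on it to $(x_0^2+\frac a2(x_1^2+x_2^2))^2$. Then $d=2c$, and $x_0=0$ is a trope too. This excludes type $23^\circ$.

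In type $22^\circ$ Lemma~\ref{four} gives $q=\lambda x_0^2+\mu\varrho$, and $\mu\ne0$ by transversality. If the tropes are given by $P_t$, rescaling $x_0$ gives one of the first two families in item (4); note that $\lambda\ne0$ when $t=0$. If the tropes are the coordinate planes, then $\lambda\ne0$ and rescaling gives
\begin{equation}\label{sym}
f=(x_0^2+\varrho)^2+bx_0x_1x_2x_3 .
\end{equation}
Substituting the four factors of $P_1$ for the coordinates turns this into $(x_0^2+\varrho)^2+b'P_1$.

\emph{Type $19^\circ$.} The group $\Kl$ acts trivially on the three pairs of roots, so it preserves a net $N$. Since $o\notin Q$, its characters on $N$ are $1,\chi,\chi'$ for some $\chi,\chi'$. Choose $g\ne1$ in $\Kl$ with $\chi(g)=\chi'(g)$, say $g=\diag(1,1,-1,-1)$. Its fixed locus consists of the lines $x_2=x_3=0$ and $x_0=x_1=0$.

These two lines together contain four nodes. Indeed, if $\chi(g)=-1$, then two generators of $N$ vanish on the lines, and the third cuts out four base points. If $\chi(g)=1$, then $g$ preserves each quadric of $N$, so by Lemma~\ref{base} it fixes the four nodes that are not base points.

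Hence each of the nonzero forms $x_0^4+ax_0^2x_1^2+cx_1^4$ and $c(x_2^4+x_3^4)+dx_2^2x_3^2$ has two double roots. So $a^2=4c\ne0$ and $d=\pm2c$. After rescaling $x_0$,
$$f=\sum_{i\ge0}x_i^4\pm2\sum_{0\le i<j}x_i^2x_j^2+b'x_0x_1x_2x_3 .$$
This form is symmetric in all four variables, which is impossible because $\Gamma$ fixes $o$.
\end{proof}

\section{Case of an irreducible group}

Now let $\Gamma$ be irreducible. Among the finite subgroups of $\PGL_2$, only $\Sym_4$ and $\Alt_5$ have irreducible projective representations of dimension $4$. For $\Sym_4$ there is exactly one.

\begin{lemma}\label{spin}
Suppose that $\Gamma$ contains an irreducible subgroup $\Sym_4$ in which a transposition preserves a net. Then $f$ has the form~\eqref{D}, and the number of nodes is divisible by $4$.
\end{lemma}
\begin{proof}
The binary tetrahedral group $\widehat\Alt_4\subset\SL_2$ has no semi-invariants of degree $2$. Those of degree $4$ are Klein's forms $\Phi$ and $\Psi$, with characters $\chi^{-1}$ and $\chi$ of order $3$. The matrix $h=\diag(1,\sqrt{-1})$ normalizes $\widehat\Alt_4$ and exchanges $\Phi$ and $\Psi$. So the representation of $\Sym_4$ can be written as
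$$g(u,v)=\bigl(\chi(g)gu,\ \chi(g)^{-1}gv\bigr)\ \text{ for } g\in\widehat\Alt_4,\qquad \tau(u,v)=(hv,hu).$$
Apply the Clebsch--Gordan formula in each bidegree. It shows that the $\widehat\Alt_4$-invariant quartics are spanned by
$$\Phi(u),\quad\Psi(v),\quad v\cdot\nabla\Psi(u),\quad u\cdot\nabla\Phi(v),\quad\delta^2 .$$
The map $\tau$ exchanges the first two, exchanges the next two, and sends $\delta^2$ to $-\delta^2$.

Lift the given transposition to an involution in $\GL_4$. It sends $\delta$ to $\pm\delta$, and it fixes $f$ by~\eqref{disc}. So the semi-invariant function $f/\delta^2$ is $\Sym_4$-invariant, and this gives~\eqref{D}.

The involution $\tau^2=\diag(1,-1,1,-1)$ lies in $\Kl$ and fixes $f$. At a node on one of its two fixed lines the Hessian of $f$ is block diagonal, so the restriction of $f$ to the line would have a root of multiplicity exactly $2$. But this restriction is $(s^2-t^2)(as^2+4bst+at^2)$, which has no such root. Hence $\Kl$ acts freely on the nodes.
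\end{proof}

\begin{lemma}\label{irrnet}
Suppose that the stabilizer $\Gamma_N\subset\Gamma$ of a net $N$ is irreducible. Then $f$ has the form~\eqref{B}, \eqref{C} or~\eqref{D}, and the number of nodes is divisible by $4$. In type $19^\circ$ we may take $a+b+c=0$ in~\eqref{B} and $a=-4$ in~\eqref{C}.
\end{lemma}
\begin{proof}
Let $\widehat K\subset\GL_4$ be the group fixing every form in $N$, and let $K$ be its image in $\Gamma_N$. The quotient $\Gamma_N/K$ acts faithfully on $\PP(N)$ and preserves $C_N$, so it embeds in $\PGL_2$. Two general quadrics of $N$ meet in a smooth curve. So they can be written as $\sum x_i^2$ and $\sum\lambda_ix_i^2$ with distinct $\lambda_i$, and $\widehat K$ consists of sign changes. The common eigenspaces of $\widehat K$ are orthogonal for every form in $N$, and $\Gamma_N$ permutes them transitively. Their number is therefore $1$, $4$ or $2$.

\emph{One eigenspace.} Here $K=1$, so $\Gamma_N$ is $\Sym_4$ or $\Alt_5$. The group $\Alt_5$ would fix one of the eight base points. So Lemma~\ref{spin} applies.

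\emph{Four eigenspaces.} All forms in $N$ are diagonal. After rescaling, the base points are $(1:\pm1:\pm1:\pm1)$ and $N=\langle B_1,B_2,B_3\rangle$. Then $\Gamma_N$ is generated by all sign changes and a transitive group of permutations. The latter contains $\Kl$ or $\Cyc_4$, which fixes $f$ by~\eqref{disc}. The group $\Kl$ acts on the $B_i$ by even sign changes. Up to renumbering, $\Cyc_4$ acts by $(B_1,B_2,B_3)\mapsto(-B_3,-B_2,B_1)$. In both cases $f$ has the form~\eqref{B}.

We have found an irreducible $2$-subgroup of $\Gamma$, and all orbits of such a group have length divisible by $4$. In type $19^\circ$ some node is the vertex of a diagonal quadric of rank $3$. It is a coordinate point, so $a+b+c=0$.

\emph{Two eigenspaces.} They give two skew lines $L$ and $L'$, and every form in $N$ splits as $q'(u)+q''(v)$. By transversality there is no base point on these lines. The forms $q'$ span all binary quadratic forms. Otherwise they would form a pencil without base points, and so would the forms $q''$. Such a pencil is spanned by two squares, so $N$ would be diagonal and there would be four eigenspaces.

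Thus the map $\PP^3\dashrightarrow\PP^2$ given by $N$ embeds $L$ and $L'$ as smooth conics $C$ and $C'$. The base points are defined by $q'(u)=-q''(v)$, so each point of $C\cap C'$ accounts for two of them. Hence $C\cap C'$ consists of four points. Choose a basis $z_0,z_1,z_2$ of $N$ in which they are $(1:\pm1:\pm1)$. Then $C$ and $C'$ are diagonal conics, and $\Gamma_N/K$ embeds in the group $\Sym_4$ of permutations of the four points.

The stabilizer of $L$ in $\Gamma_N/K$ has index $2$. It is not cyclic, since a fixed point on $L$ and its image on $L'$ would span an invariant line. So $\Gamma_N/K$ is $\Dih_8$ or $\Sym_4$. It therefore contains the sign changes of the $z_i$ and a transposition, say $z_1\leftrightarrow z_2$, which exchanges $C$ and $C'$. Consequently $f=a'z_0^2+z_1^2+z_2^2$. In suitable coordinates on $L$ the conic $C$ is parametrized by
$$(z_0,z_1,z_2)=\bigl(\lambda x_0x_1,\ x_0^2+x_1^2,\ b(x_0^2-x_1^2)\bigr),\qquad\lambda b\ne0 .$$
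The same formulas in $x_2,x_3$, with $z_1$ and $z_2$ exchanged, parametrize $C'$. This gives~\eqref{C}, and $b^2\ne-1$ because $C\ne C'$. The preimage of $\Dih_8$ is again an irreducible $2$-subgroup of $\Gamma$.

In type $19^\circ$ the nodes that are not base points are fixed by $K$, so they lie on $L$ and $L'$. Then
$$f|_L=(1+b^2)(x_0^4+x_1^4)+(a+2-2b^2)x_0^2x_1^2$$
has a multiple root, so $a=-4$ or $a=4b^2$. Multiplying $x_1$ and $x_3$ by $\sqrt{-1}$ replaces $(a,b)$ by $(-a/b^2,1/b)$, which reduces the second case to the first.
\end{proof}

\begin{propos}\label{irreducible}
If $\Gamma$ is irreducible, then $X$ is listed in Theorem~\ref{main}.
\end{propos}
\begin{proof}
In types $18^\circ$, $20^\circ$ and $23^\circ$ the intersection of all tropes would be a nonempty invariant subspace. In types $16^\circ$ and $24^\circ$ there is an invariant net, so Lemma~\ref{irrnet} applies. It excludes $14$ nodes, and in type $16^\circ$ it leaves $8$ nodes and gives item (6).

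\emph{Type $22^\circ$.} The tropes have no common point, so we take them as coordinate planes. Then $\Gamma$ is monomial. By Lemma~\ref{four} we can rescale so that the diagonal part of $q$ is $q_0=x_0^2+\varrho$. Each element of $\Gamma$ multiplies $q$ and $q_0$ by the same scalar. Some form $q-\lambda q_0$ is degenerate and its kernel is invariant, so it is zero. This gives~\eqref{sym}.

\emph{Type $19^\circ$.} The action on the three pairs of roots gives a homomorphism $\Gamma\to\Sym_3$. Let $\Gamma_0$ be its kernel and $\Gamma^+$ the preimage of $\Cyc_3$. By Lemmas~\ref{roots} and~\ref{irrnet} we may assume that the stabilizer of each pair is reducible. In particular the action is transitive and $\Gamma_0$ is reducible.

By Clifford's theorem, an irreducible representation of dimension $2$ or $4$ stays irreducible on a normal subgroup of index $3$. So $\Gamma^+$ is reducible and $\Gamma/\Gamma_0=\Sym_3$. Thus $\kk^4=W\oplus W'$, where $W$ and $W'$ have dimension $2$ and are irreducible under $\Gamma^+$ and under $\Gamma_0$. The stabilizer of a pair of roots exchanges them. As it is reducible, $W\simeq W'$ as representations of $\Gamma_0$. Therefore $\kk^4=W\otimes\kk^2$ and
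$$\Gamma\subset\PGL(W)\times\PGL_2,\qquad\Gamma_0\subset\PGL(W)\times\{1\}.$$

The kernel of $\Gamma\to\PGL(W)$ embeds in $\Sym_3$ as a normal subgroup. Suppose that it is nontrivial. Then it contains an element acting on $W\oplus W'$ as $(\omega,\omega^{-1})$, with $\omega$ of order $3$. If $f$ has a term of bidegree $(i,4-i)$, it also has one of bidegree $(4-i,i)$. This element must multiply both by the same scalar, so $i=2$. But then $Q$ is singular along two lines.

So $\Gamma$ embeds in $\PGL(W)$. It is irreducible and maps onto $\Sym_3$, hence it is $\Sym_4$. A transposition preserves a pair of roots, and Lemma~\ref{spin} gives~\eqref{D}.
\end{proof}

Propositions~\ref{fixed} and~\ref{irreducible} complete the proof of Theorem~\ref{main}.

\section{Superrigid threefolds with $8$ and $14$ nodes}\label{examples}

This section is not needed for Theorem~\ref{main}. It shows that the list in~\cite{Avi2} has to be enlarged. The argument is the standard method of maximal singularities, applied much as in~\cite{Che}.

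\begin{propos}\label{superrigid}
Let $f$ be a form~\eqref{A} or~\eqref{B}, nondegenerate in the $A_i$ or the $B_i$, with exactly eight singular points. Alternatively, let $f$ be the $14$-nodal form of Lemma~\ref{singA}, that is,
$$f=x_1^4+x_2^4+x_3^4-2(x_1^2x_2^2+x_1^2x_3^2+x_2^2x_3^2)+2x_0^2\varrho-3x_0^4 .$$
Then $X=\{y^2=f\}$ is nodal, rational and not $\QQ$-factorial. For $G=\Aut(X)$ it is a $G$-birationally superrigid $G$-Fano variety.
\end{propos}
\begin{proof}
In all cases $f=q_2^2-q_1q_3$, where the $q_i$ span the net $N$ of diagonal quadrics through $(1:1:1:1)$. The eight base points are nodes, and the divisor $q_1=q_2+y=0$ is not $\QQ$-Cartier at them. The function $(q_2+y)/q_1$ makes $X$ birational to a quadric fibration over $\PP^1$, so $X$ is rational. Since $\theta\in G$, it is a $G$-Fano variety. The group $\Gamma$ contains all sign changes and a group $R$ of permutations of coordinates, equal to $\Sym_3$ or $\Kl$. Together these leave no line invariant.

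Suppose that $X$ is not superrigid. By the Noether--Fano inequality~\cite[Corollary 3.3.3]{ChS} there is a $G$-invariant mobile system $\mathcal M\subset|2nH|$, with $2n\in\ZZ$, such that $(X,\frac1n\mathcal M)$ is not canonical. Let $M,M'\in\mathcal M$ be general. By~\cite[Corollary 3.4 and Theorem 3.10]{Cor} one of the following holds:
\begin{itemize}
\item $M$ vanishes to order $>n$ along the exceptional quadric over a node;
\item $M\cdot M'$ has multiplicity $>4n^2$ at a smooth point $p$;
\item $M$ has multiplicity $>n$ along a curve.
\end{itemize}
The same then holds along the whole $G$-orbit. Note that $H\cdot M\cdot M'=8n^2$, and that the surfaces $\overline M=\pi_*M$ have degree $4n$ and no common component.

\emph{A node.} Since $\pi^*\overline M=M+\theta M$, the surface $\overline M$ has multiplicity $>2n$ along an orbit of nodes. If this orbit is the set of base points, then by B\'ezout's theorem $\overline M$ contains the quartic curve cut out by two general quadrics of $N$. If it is the set of the other six nodes, $\overline M$ contains a general conic through $(0:1:\pm1:0)$ and $(0:1:0:\pm1)$. Both are impossible, as these curves cover at least a surface.

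\emph{A smooth point.} If $p\ne\theta p$, a general member of $|H|$ through both points gives $8n^2>2\cdot4n^2$. So $\pi(p)$ is a smooth point of $Q$, and hence not a coordinate point. Its orbit contains four points, no three of them collinear. Sign changes provide them if at least three coordinates are nonzero; otherwise take two points on each of two coordinate lines. A general quadric through these four points contains no component of $\pi(M\cap M')$, and it gives $16n^2>4\cdot4n^2$.

\emph{A curve.} Let $Z\subset\PP^3$ be the image of its orbit. If $Z\not\subset Q$, then $\overline M$ has multiplicity $>2n$ along $Z$ and contains every chord of $Z$. The chords cover at least a surface, because $Z$ is not a line. Hence $Z\subset Q$. Moreover $n^2\deg Z<H\cdot M\cdot M'$, so $\deg Z\le7$.

Squaring the coordinates is the quotient map by the sign changes. It presents $Q$ as the preimage of a quadric cone with vertex $(1:1:1:1)$, and $Z$ as the preimage of a curve $Z'$ on this cone. If no component of $Z'$ lies in a coordinate plane, then $\deg Z=4\deg Z'$, so $Z'$ is an $R$-invariant ruling. This is impossible, since the non-cyclic group $R$ acts faithfully on the $\PP^1$ of rulings. Otherwise $Z'$ contains the smooth conic cut out by a coordinate plane, so $Z$ contains a reduced plane quartic $Q\cap\{x_i=0\}$. Then the cycle $M\cdot\{x_i=0\}$, which has degree $4n$, contains a curve of degree $4$ with multiplicity $>n$. This is a contradiction.
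\end{proof}

\begin{remark}
The $14$-nodal threefold contradicts~\cite[Theorem 1.3]{Avi2}. It is discarded in Lemma 5.12 of that paper because the conic in a trope splits into two lines. On a nodal quartic this can happen: here $f$ restricts to $(x_2^2-x_3^2)^2$ on the plane $x_0=x_1$.

General members of~\eqref{A} and~\eqref{B} have eight singular points, by the test with principal minors in Lemma~\ref{singA}. They have at least $64$ automorphisms, while all but one of the $8$-nodal threefolds in~\cite{Avi2} have $32$. They are lost in Lemma 12.1 of that paper, whose proof treats the vertices of the eight cones on $C_N$ as distinct. For a diagonal net they coincide in pairs.
\end{remark}

\end{document}
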